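\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Merg}{\mathcal M_{erg}(f)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Sharp periodic criteria for dominated splittings]{Sharp periodic criteria for dominated splittings of operator cocycles}
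\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize domination for $\alpha$-H\"older cocycles of bounded, possibly non-injective, operators over a map with a closing property of rate $\theta$. Suppose that the $k$-th Lyapunov exponent exceeds the next one by at least $\gamma$ on periodic orbits, and exceeds the index of compactness by at least $\gamma$ for ergodic measures. Then there is a dominated splitting of index $k$ if and only if the sum of the first $k$ periodic exponents, minus the average of some continuous function, oscillates by less than $\frac12\min\{\alpha\theta,\gamma\}$. This bound is optimal for all values of the parameters. It follows that periodic data which are $\delta$-narrow around $(\lambda_1,\dots,\lambda_{k+1})$ force domination as soon as $\delta<\frac1{4k}\min\{\alpha\theta,\lambda_k-\lambda_{k+1}\}$. The latter bound is optimal if $k=1$ or $\lambda_k-\lambda_{k+1}\ge\alpha\theta$, and is always optimal up to a factor smaller than two.
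\end{abstract}

\maketitle

\section{Introduction}

A \emph{dominated splitting} for a linear cocycle is a continuous invariant decomposition in which one summand grows exponentially faster than the other. It is the weakest of the usual uniform notions of hyperbolicity. Its definition involves every orbit segment, so it is natural to ask when it can be detected on periodic orbits, where only eigenvalues have to be computed.

Let $f\colon M\to M$ be a homeomorphism whose orbit segments are shadowed by periodic orbits at exponential rate $\theta$, and let $A$ be an $\alpha$-H\"older cocycle over $f$. DeWitt and Gogolev \cite{DG} proved that a cocycle of invertible matrices has a dominated splitting of index $k$ if its periodic exponents stay within a sufficiently small $\delta$ of fixed numbers $\lambda_1\ge\lambda_2\ge\cdots$ with $\lambda_k>\lambda_{k+1}$. (Bochi \cite{Bo} also credits Guysinsky.) This result has been applied to rigidity problems \cite{DG,KS}. Backes \cite[Theorems 2.2 and 2.6]{Ba1} extended it to quasi-compact cocycles of injective operators on a Banach space. These statements do not give a value for $\delta$, and their hypotheses are far from necessary.

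We improve the theorem of Backes in three ways. First, Theorem \ref{thm:narrow} removes injectivity and shows that it is enough to have
\[
\delta<\frac1{4k}\min\{\alpha\theta,\ \lambda_k-\lambda_{k+1}\}.
\]
Second, Theorem \ref{thm:char} replaces narrowness by a condition that is necessary and sufficient. Besides a gap, it involves only the \emph{sum} of the first $k$ exponents, which has to be close to the average of a continuous function rather than to a constant. Third, Theorem \ref{thm:sharp} shows that the bound in this characterization is optimal for all values of the parameters. It also shows that the bound on $\delta$ is optimal when $k=1$ or $\lambda_k-\lambda_{k+1}\ge\alpha\theta$. In the remaining range we determine the best $\delta$ only up to a factor $2k/(k+1)$.

We keep the general plan of \cite{DG,Ba1}. Upper bounds for volume growth come from ergodic measures, lower bounds come from periodic orbits, and the splitting is supplied by the Blumenthal--Morris extension \cite{BM} of the Bochi--Gourmelon criterion \cite{BG}. The difference lies in how the lower bound is obtained. The earlier proofs compare an orbit with a periodic orbit along a short stretch on which the shadowing error is negligible. We use the whole segment and absorb the errors into a larger cocycle, obtained by attaching to $\Lambda^kA$ a bilateral shift of weight $e^{-\alpha\theta/2}$. We prove that the larger cocycle is dominated and then descend to $A$.

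Another line of work assumes only a uniform gap between periodic exponents and restricts the class of cocycles. For invertible matrices, such a gap implies domination if the cocycle is locally constant (Kassel and Potrie \cite{KP}), fiber-bunched with values in $SL(2,\R)$ (Velozo \cite{Ve}), fiber-bunched and typical (Park \cite{Pa}), or strongly bunched (Backes \cite{Ba2}). For general H\"older cocycles it does not \cite{Ve}. We assume no bunching. In dimension two our criterion contains both Velozo's theorem and that of DeWitt and Gogolev. In higher dimensions it complements \cite{KP,Pa,Ba2}.

Section \ref{sec:statements} contains the setting and the main results, and Section \ref{sec:prelim} collects the tools. The proofs are in Section \ref{sec:proofs}, and some consequences are drawn in Section \ref{sec:appl}.

\section{Statements}\label{sec:statements}

Throughout, $f$ is a homeomorphism of a compact metric space $(M,d)$. We write $\cM(f)$ for its invariant Borel probability measures, $\Merg$ for the ergodic ones, and $\mu_p$ for the one carried by the orbit of $p\in\Per(f)$. We fix a real Banach space $X$, an integer $1\le k<\dim X$ and $\alpha\in(0,1]$. The space $\cB(X)$ of bounded operators carries the operator norm.

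\subsection{Closing property}
As in \cite{Ba1}, $f$ has the \emph{closing property with rate} $\theta>0$ if there are $c>0$ and $l\ge0$ such that, for all $x\in M$ and $n\ge1$, one can find an integer $0\le t\le l$ and $p\in\Fix(f^{n+t})$ with
\begin{equation}\label{eq:closing}
d(f^ix,f^ip)\le c\,e^{-\theta\min\{i,n-i\}}\,d(f^nx,x),\qquad 0\le i\le n.
\end{equation}
For instance, consider the shift on $\{0,1\}^\Z$ with the metric
\begin{equation}\label{eq:metric}
d(x,y)=e^{-\theta\min\{|i|\,:\,x_i\ne y_i\}}.
\end{equation}
Repeating the word $x_0\cdots x_{n-1}$ gives \eqref{eq:closing} with $c=1$ and $t=0$.

\subsection{Cocycles and dominated splittings}
A \emph{cocycle} is a continuous map $A\colon M\to\cB(X)$. We put $A^0(x)=\Id$ and $A^n(x)=A(f^{n-1}x)\cdots A(x)$. A \emph{dominated splitting of index $k$} is a decomposition $X=\cE(x)\oplus\cF(x)$ into closed subspaces with the following properties. It is continuous, that is, the associated projections are norm continuous in $x$. It satisfies $\dim\cE(x)=k$, $A(x)\cE(x)=\cE(fx)$ and $A(x)\cF(x)\subset\cF(fx)$. Finally, there are $C>0$ and $\tau\in(0,1)$ such that
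\[
\|A^n(x)v\|\le C\tau^n\|A^n(x)u\|
\]
for all $x\in M$, $n\ge1$ and all unit vectors $u\in\cE(x)$, $v\in\cF(x)$.

\subsection{Lyapunov exponents and periodic data}
Give each $q$-dimensional subspace $V\subset X$ the Haar measure $m_V$ for which its unit ball has the volume of the Euclidean unit ball of $\R^q$. For $T\in\cB(X)$, let $V_q(T)$ be the supremum of the Jacobians of the maps $T\colon V\to TV$, the Jacobian being $0$ if $T|_V$ is not injective. We set $V_0=1$, and $V_q=0$ for $q>\dim X$. For $\mu\in\cM(f)$ let
\[
l_q(\mu)=\lim_{n\to\infty}\frac1n\int\log V_q(A^n(x))\,d\mu(x)\in[-\infty,\infty).
\]
The \emph{Lyapunov exponents} of $\mu\in\Merg$ are $\zeta_q(\mu)=l_q(\mu)-l_{q-1}(\mu)$, with $\zeta_q(\mu)=-\infty$ if $l_q(\mu)=-\infty$. They form a nonincreasing sequence. Its limit $\kappa(\mu)$ is the \emph{index of compactness} of the cocycle; see \cite{Bl} and \cite[Theorem 3.5]{Ba1}. If every $A(x)$ is compact, then $\kappa(\mu)=-\infty$.

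We abbreviate $l_q(p)=l_q(\mu_p)$ and $\zeta_q(p)=\zeta_q(\mu_p)$. For $p\in\Fix(f^n)$, the numbers $e^{n\zeta_q(p)}$ with $\zeta_q(p)>\kappa(\mu_p)$ are the moduli, with multiplicity, of the eigenvalues of $A^n(p)$ beyond its essential spectral radius. The periodic data are \emph{$\delta$-narrow around} $(\lambda_1,\dots,\lambda_{k+1})$ if, for every periodic $p$, there are at least $k+1$ such eigenvalues and $|\zeta_i(p)-\lambda_i|\le\delta$ for $i\le k+1$.

\subsection{Main results}
We begin with narrow periodic data.

\begin{theorem}\label{thm:narrow}
Let $f$ have the closing property with rate $\theta$ and let $A\colon M\to\cB(X)$ be $\alpha$-H\"older. Let $\lambda_1\ge\dots\ge\lambda_k>\lambda_{k+1}$ be real numbers and
\begin{equation}\label{eq:delta}
0\le\delta<\frac1{4k}\min\{\alpha\theta,\ \lambda_k-\lambda_{k+1}\}.
\end{equation}
Suppose that, for all $p\in\Per(f)$ and $\mu\in\Merg$,
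\begin{equation}\label{eq:narrow}
\max_{i\le k}|\zeta_i(p)-\lambda_i|\le\delta,\qquad \zeta_{k+1}(p)\le\lambda_{k+1}+\delta,\qquad\kappa(\mu)\le\lambda_{k+1}+\delta.
\end{equation}
Then $A$ has a dominated splitting of index $k$.
\end{theorem}

Condition \eqref{eq:narrow} holds if the periodic data are $\delta$-narrow and $\sup_\mu\kappa(\mu)<\lambda_{k+1}$. Hence Theorem \ref{thm:narrow} contains both main theorems of \cite{Ba1}. We deduce it from the following characterization.

\begin{theorem}\label{thm:char}
Let $f$ have the closing property with rate $\theta$ and let $A\colon M\to\cB(X)$ be $\alpha$-H\"older. The following are equivalent.
\begin{itemize}
\item[(a)] $A$ has a dominated splitting of index $k$.
\item[(b)] There are a continuous $\varphi\colon M\to\R$ and numbers $\gamma>0$ and
\begin{equation}\label{eq:omega}
0\le\omega<\tfrac12\min\{\alpha\theta,\gamma\}
\end{equation}
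such that $\kappa(\mu)\le\zeta_k(\mu)-\gamma$ for all $\mu\in\Merg$ and, for all $p\in\Per(f)$,
\begin{equation}\label{eq:periodic}
\zeta_{k+1}(p)\le\zeta_k(p)-\gamma,\qquad 0\le l_k(p)-\int\varphi\,d\mu_p\le\omega.
\end{equation}
\item[(c)] There is a continuous $\varphi\colon M\to\R$ such that $\int\varphi\,d\mu_p\le l_k(p)$ for all $p\in\Per(f)$ and, for all $\mu\in\Merg$,
\begin{equation}\label{eq:ergodic}
\max\Big\{l_k(\mu)-\frac{\alpha\theta}2,\ \frac{l_{k-1}(\mu)+l_{k+1}(\mu)}2\Big\}<\int\varphi\,d\mu.
\end{equation}
\end{itemize}
If these conditions hold, then {\rm(b)} holds with $\omega=0$.
\end{theorem}

For compact cocycles, and in particular for matrices, the requirement on $\kappa$ is void. In that case (b) involves periodic orbits only.

\subsection{Optimality}
Our last main result concerns the constants above.

\begin{theorem}\label{thm:sharp}
Let $k\ge1$, $\alpha\in(0,1]$ and $\theta>0$, and let $f$ be the shift on $\{0,1\}^\Z$ with the metric \eqref{eq:metric}. Each of the following is realized by an $\alpha$-H\"older cocycle of injective compact operators on a Hilbert space that has no dominated splitting of index $k$.
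\begin{itemize}
\item[(i)] For a prescribed $\gamma>0$, condition \eqref{eq:periodic} holds with a constant $\varphi$ and with $\omega=\frac12\min\{\alpha\theta,\gamma\}$.
\item[(ii)] For a prescribed $g>0$, the periodic data are $\delta$-narrow around some $(\lambda_1,\dots,\lambda_{k+1})$ with $\lambda_k-\lambda_{k+1}=g$, where
\[
\delta=\min\Big\{\frac{\alpha\theta}{4k},\ \frac g{2k+2}\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (i), one cannot even allow equality in the upper bound in \eqref{eq:omega}. By (ii), if $k=1$ or $g\ge\alpha\theta$, then \eqref{eq:delta} is the best bound that depends only on $k$, $\alpha\theta$ and $g=\lambda_k-\lambda_{k+1}$. If $k\ge2$ and $g<\alpha\theta$, the best such bound lies between $g/(4k)$ and the number in (ii). We have not determined it.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on $\beta=\alpha\theta$. The letter $C$ denotes positive constants, possibly different at each occurrence, that depend neither on the point of $M$ nor on the time. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$.

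\subsection{Gelfand numbers and exterior powers}
The \emph{Gelfand number} $c_q(T)$ is the infimum of $\|T|_V\|$ over closed subspaces $V$ of codimension less than $q$. In this subsection, constants depend only on $q$.

\begin{lemma}\label{lem:gelfand}
Bounded operators have the following properties.
\begin{itemize}
\item[(i)] $\|T\|=c_1(T)\ge c_2(T)\ge\cdots$. Moreover, $c_q(T+S)\le c_q(T)+\|S\|$ and $c_q(RTS)\le\|R\|c_q(T)\|S\|$.
\item[(ii)] $c_q(T)\le\inf\{\|T-R\|:\rank R<q\}\le Cc_q(T)$.
\item[(iii)] $V_q$ is continuous, submultiplicative and positively homogeneous of degree $q$, and $V_q(T)\asymp c_1(T)\cdots c_q(T)$.
\end{itemize}
\end{lemma}

Item (i) and the first inequality of (ii) follow from the definition. The second inequality holds because a closed subspace of codimension less than $q$ is the range of a projection of norm at most $C$. For (iii), see \cite[Proposition 2.13, Lemmas 2.20 and 2.22]{Bl}.

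Let $\Lambda^qX$ be the completion of the algebraic exterior power for the norm
\[
\|w\|=\inf\Big\{\sum_i\|v_{i1}\|\cdots\|v_{iq}\|:\ w=\sum_iv_{i1}\wedge\dots\wedge v_{iq}\Big\}.
\]
Then $\|w\wedge w'\|\le\|w\|\|w'\|$, and $\|\Lambda^qT\|$ is the supremum of $\|Tv_1\wedge\dots\wedge Tv_q\|$ over unit vectors $v_i$. The map $T\mapsto\Lambda^qT$ is multiplicative and Lipschitz on bounded sets. In particular, $\Lambda^qA$ is $\alpha$-H\"older if $A$ is.

\begin{lemma}\label{lem:wedge}
We have $\|\Lambda^qT\|\asymp V_q(T)$ and $V_2(\Lambda^qT)\le CV_{q-1}(T)V_{q+1}(T)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_q$ be an Auerbach basis of a subspace $V$, and extend its coordinate functionals to $X$ with norm one. Pairing with their exterior product gives $1/q!\le\|e_1\wedge\dots\wedge e_q\|\le1$. In these coordinates the unit ball of $V$ lies between the unit balls of $\ell^1$ and $\ell^\infty$. So, for $v_i\in V$, the norm of $v_1\wedge\dots\wedge v_q$ is comparable to the $m_V$-measure of the parallelepiped spanned by the $v_i$. Applying this to $V$ and $TV$ proves the first claim.

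For the second, write $T=R+S$ with $\rank R\le q$ and $\|S\|\le Cc_{q+1}(T)$. Then $\Lambda^qR$ has rank at most one. Expanding $\Lambda^q(T-S)$ on products of unit vectors, we get
\[
c_2(\Lambda^qT)\le\|\Lambda^qT-\Lambda^qR\|\le\sum_{j=1}^q\binom qj\|S\|^j\|\Lambda^{q-j}T\|\le Cc_{q+1}(T)V_{q-1}(T).
\]
Multiply by $\|\Lambda^qT\|\asymp V_q(T)$ and use Lemma \ref{lem:gelfand}(iii).
\end{proof}

\subsection{Domination and uniform growth}
We use the following part of \cite[Theorem 2]{BM}.

\begin{theorem}\label{thm:BM}
Let $A$ be a cocycle of injective operators. Suppose that there are $C>0$ and $\tau\in(0,1)$ such that
\[
\max\{c_{k+1}(A^n(x)),c_{k+1}(A^n(fx))\}<C\tau^nc_k(A^{n+1}(x))
\]
for all $x\in M$ and $n\ge1$. Then $A$ has a dominated splitting of index $k$.
\end{theorem}

We also need the semi-uniform subadditive ergodic theorem; see \cite[Appendix A]{Mo1}, in particular Theorem A.3.

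\begin{theorem}\label{thm:semi}
Let $v_n\colon M\to[0,\infty)$ be continuous and satisfy $v_{n+m}(x)\le v_m(f^nx)v_n(x)$. Then $\mu\mapsto\lim_n\frac1n\int\log v_n\,d\mu$ is affine and upper semicontinuous on $\cM(f)$. Its maximum is attained at an ergodic measure and equals $\lim_n\frac1n\log\max_Mv_n$.
\end{theorem}

\subsection{Periodic approximation of exponents}
We use the Multiplicative Ergodic Theorem only for a simple top exponent. The statement below combines the splitting theorem of \cite{FLQ} with the description of multiplicities in \cite{Bl}.

\begin{theorem}\label{thm:MET}
Let $B$ be a cocycle whose first two exponents for $\mu\in\Merg$ satisfy $\zeta_1>\zeta_2$. Then there are rank one projections $\Pi(x)$, defined almost everywhere and norm continuous on sets of measure arbitrarily close to one, such that $\Pi(fx)B(x)=B(x)\Pi(x)$ and
\[
\lim_n\tfrac1n\log\|B^n(x)\Pi(x)\|=\zeta_1,\qquad\limsup_n\tfrac1n\log\|B^n(x)v\|\le\zeta_2\quad(v\in\ker\Pi(x)).
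\]
\end{theorem}

The next result is essentially due to Backes and Dragi\v cevi\'c \cite{BD}, who extended a theorem of Kalinin \cite{Ka}. We include a proof because we need the measures to converge as well, and because \eqref{eq:closing} allows $t\ne0$.

\begin{proposition}\label{prop:approx}
Let $f$ have the closing property, let $A$ be $\alpha$-H\"older and let $\mu\in\Merg$. There are periodic points $p_j$ such that $\mu_{p_j}\to\mu$ and $\zeta_q(p_j)\to\zeta_q(\mu)$ for every $q\le k+1$ with $\zeta_q(\mu)>\kappa(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\mu$ is not periodic, so that $\mu(\Per(f))=0$. If no $q$ is as in the statement, put $r=0$. Otherwise let $q_0$ be the largest such $q$, and let $r<\infty$ be the last index with $\zeta_r(\mu)=\zeta_{q_0}(\mu)$. Put $Q=\{1\le q\le r:\zeta_q(\mu)>\zeta_{q+1}(\mu)\}$.

Fix $q\in Q$ and let $B=\Lambda^qA$. By Lemma \ref{lem:wedge}, the first exponent of $B$ is $l_q(\mu)$, and the sum of its first two exponents is at most $l_{q-1}(\mu)+l_{q+1}(\mu)<2l_q(\mu)$. So Theorem \ref{thm:MET} applies. Let $s(x)$ be the norm of $B(x)$ on the range of $\Pi(x)$, and let $s_n(x)=\prod_{i=0}^{n-1}s(f^ix)$. Then $\frac1n\log s_n\to l_q(\mu)$ almost everywhere, and $\log s$ is integrable. By the uniform boundedness principle, almost everywhere
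\begin{equation}\label{eq:slow}
\|B^n(x)(\Id-\Pi(x))\|=o(s_n(x)).
\end{equation}
Hence $K(x)=\sup_{n\ge0}\|B^n(x)\|/s_n(x)\ge1$ is finite. Since $K(x)\le K(fx)\|B(x)\|/s(x)$, the function $\log K-\log K\circ f$ is bounded above by an integrable function. By Birkhoff's theorem, $\frac1n\log K(f^{\pm n}x)$ converges almost everywhere in $[0,\infty]$, and by Poincar\'e recurrence the limit is zero. Also $\frac1n\log s(f^{\pm n}x)\to0$. Therefore, almost everywhere,
\[
H(x)=\sum_{i\in\Z}e^{-\beta|i|}\frac{K(f^{i+1}x)}{s(f^ix)}<\infty.
\]

Choose a set $G$ of positive measure, made of nonperiodic $\mu$-generic points with the above properties, on which $\Pi$ is continuous and $H$ is bounded for every $q\in Q$. By recurrence there are $x\in G$ and $n_j\to\infty$ with $f^{n_j}x\in G$ and $f^{n_j}x\to x$. Let $p_j\in\Fix(f^{n_j+t_j})$ be given by \eqref{eq:closing}. Both $p_j$ and $f^{n_j}p_j$ tend to $x$. If $t_j=t\ge1$ infinitely often, then $f^tx=x$, which is excluded. Thus $t_j=0$ for large $j$. Since $x$ is generic, \eqref{eq:closing} gives $\mu_{p_j}\to\mu$.

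Again fix $q\in Q$, and write $n=n_j$ and $\Delta_i=B(f^ip_j)-B(f^ix)$. Expand the product of the operators $B(f^ix)+\Delta_i$, and bound each maximal block $B^m(f^ix)$ of unperturbed factors by $K(f^ix)s_m(f^ix)$. This yields
\begin{align*}
\frac{\|B^n(p_j)-B^n(x)\|}{K(x)s_n(x)}&\le\prod_{i=0}^{n-1}\Big(1+\frac{K(f^{i+1}x)\|\Delta_i\|}{s(f^ix)}\Big)-1\\
&\le\exp\Big(Cd(f^nx,x)^\alpha\big(H(x)+H(f^nx)\big)\Big)-1\longrightarrow0.
\end{align*}
The operator $B^n(x)/s_n(x)$ sends a unit vector in the range of $\Pi(x)$ to a unit vector in the range of $\Pi(f^nx)$, and $\Pi(f^nx)\to\Pi(x)$. With \eqref{eq:slow}, we conclude that $\pm B^n(p_j)/s_n(x)\to\Pi(x)$ for suitable signs. The spectrum of $\Pi(x)$ is contained in $\{0,1\}$ and contains $1$, so the spectral radii of these operators tend to $1$. Thus $l_q(p_j)\to l_q(\mu)$ for $q\in Q$.

Finally, $q\mapsto l_q(p_j)$ is concave, while $q\mapsto l_q(\mu)$ is affine between consecutive elements of $Q\cup\{0\}$. Hence $\liminf_jl_q(p_j)\ge l_q(\mu)$ for all $q\le r$. Upper semicontinuity gives $\limsup_jl_q(p_j)\le l_q(\mu)$. Taking differences finishes the proof.
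\end{proof}

\section{Proofs of Theorems \ref{thm:narrow}, \ref{thm:char} and \ref{thm:sharp}}\label{sec:proofs}

\subsection{Attaching a shift to a cocycle}
Let $B$ be a cocycle on a Banach space $Y\ne\{0\}$, and let $\hat Y=\ell^1(\Z,Y)$. Let $S$ be the shift $(Sy)_i=y_{i-1}$, let $\pi y=y_0$, and let $\iota\colon Y\to\hat Y$ be the inclusion as the coordinate $0$. For $\rho>0$, the \emph{$\rho$-dilation} of $B$ is the cocycle
\[
\hat B(x)=\rho S+\iota B(x)\pi.
\]
Its shape is reminiscent of Sch\"affer's unitary dilation of a contraction \cite{Sc}. Each $\hat B(x)$ is injective: if $\hat B(x)y=0$, then $y_i=0$ for $i\ne-1$, and then also $y_{-1}=0$.

A vector placed at the coordinate $-i\le0$ reaches the coordinate $0$ after $i$ steps, multiplied by $\rho^i$. From then on, that coordinate evolves under $B$. Moreover, the coordinate $j\ge0$ at time $n$ is $\rho^j$ times the coordinate $0$ at time $n-j$. Consequently $\pi\hat B^n(x)\iota=B^n(x)$, and
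\begin{equation}\label{eq:entries}
\|\hat B^n(x)\|\ge\rho^{i+j}\|B^{n-i-j}(f^ix)\|\qquad(i,j\ge0,\ i+j\le n).
\end{equation}

The next lemma bounds the volume growth of $\hat B$ from above. We write $\chi_q(B)=\lim_n\frac1n\log\max_xV_q(B^n(x))$.

\begin{lemma}\label{lem:growth}
We have $\chi_2(\hat B)\le\max\{\chi_2(B),\ \chi_1(B)+\log\rho,\ 2\log\rho\}$.
\end{lemma}

\begin{proof}
For $t>0$, let $G_t$ multiply the negative coordinates by $t^{-1}$ and the positive ones by $t$, and put $B_t=G_t\hat BG_t^{-1}$. Then $\chi_2(B_t)=\chi_2(\hat B)$. The conjugation multiplies by $t$ the two entries of $S$ that lead from $-1$ to $0$ and from $0$ to $1$, and changes nothing else. So, as $t\to0$, $B_t$ converges uniformly to $B_0=\rho S'+\iota B\pi$, where $S'$ is $S$ with these two entries deleted.

Since $S'\iota=0$ and $\pi S'=0$, we have $B_0^n(x)=\rho^n(S')^n+\iota B^n(x)\pi$ for $n\ge1$. Hence $c_q(B_0^n(x))\le c_q(B^n(x))+\rho^n$, and
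\[
V_2(B_0^n(x))\le C\big(V_2(B^n(x))+\rho^n\|B^n(x)\|+\rho^{2n}\big).
\]
If $b$ exceeds the maximum in the statement, then $\max_xV_2(B_0^N(x))<e^{bN}$ for some $N$. By continuity of $V_2$ and compactness of $M$, the same holds for $B_t$ with $t>0$ small. Submultiplicativity gives $\chi_2(B_t)\le b$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $\hat B$ has a dominated splitting of index $k$, then so does $B$. In that case $\|\hat B^n(x)\|\le C\|B^n(x)\|$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
Let $\hat\cE\oplus\hat\cF$ be the splitting and $\hat P(x)$ the projection onto $\hat\cE(x)$ along $\hat\cF(x)$. Let $m_n(x)$ be the minimum of $\|\hat B^n(x)u\|$ over unit vectors $u\in\hat\cE(x)$. Denote by $Y_>$ and $Y_\ge$ the invariant subspaces of sequences supported on $\{i>0\}$ and on $\{i\ge0\}$.

On $Y_>$ we have $\|\hat B^n(x)y\|=\rho^n\|y\|$. This space is infinite dimensional, so it meets $\hat\cF(x)$ nontrivially. Domination gives
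\begin{equation}\label{eq:rho}
\rho^n\le C\tau^nm_n(x).
\end{equation}
For $y\in Y_>$ we have $m_n(x)\|\hat P(x)y\|\le\|\hat P(f^nx)\hat B^n(x)y\|\le C\rho^n\|y\|$. By \eqref{eq:rho}, $\hat P(x)y=0$. Next, write $u\in\hat\cE(x)$ as $\hat B^n(f^{-n}x)u'$ with $u'\in\hat\cE(f^{-n}x)$. For $i<0$,
\[
\|u_i\|=\rho^n\|u'_{i-n}\|\le\rho^n\|u\|/m_n(f^{-n}x)\le C\tau^n\|u\|,
\]
so $u_i=0$. We have shown that $Y_>\subset\hat\cF(x)$ and $\hat\cE(x)\subset Y_\ge$.

The splitting therefore passes to $Y_\ge/Y_>\cong Y$. In detail, put $P(x)=\pi\hat P(x)\iota$. On $Y_\ge$ we have $\hat P\iota\pi=\hat P$, $\pi\hat P=P\pi$ and $\pi\hat B=B\pi$. Thus $P$ is a continuous family of projections with $P(fx)B(x)=B(x)P(x)$. The map $\pi$ is an isomorphism from $\hat\cE(x)$ onto the range $\cE(x)$ of $P(x)$, with uniformly bounded inverse $\hat P(x)\iota$. Moreover, $\iota$ maps $\cF(x)=\ker P(x)$ into $\hat\cF(x)$. It follows that $B(x)\cE(x)=\cE(fx)$ and
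\begin{equation}\label{eq:compare}
\|\hat B^n(x)\hat u\|\le C\|B^n(x)\pi\hat u\|\qquad(\hat u\in\hat\cE(x)).
\end{equation}
Let $u\in\cE(x)$ and $v\in\cF(x)$ be unit vectors. Then $\hat u=\hat P(x)\iota u$ has norm at least one, so
\[
\|B^n(x)v\|\le\|\hat B^n(x)\iota v\|\le C\tau^n\|\hat B^n(x)\hat u\|\le C\tau^n\|B^n(x)u\|.
\]
Finally, domination gives $\|\hat B^n(x)\|\le C\|\hat B^n(x)|_{\hat\cE(x)}\|$. By \eqref{eq:compare}, this is at most $C\|B^n(x)\|$.
\end{proof}

As a first use of dilations, we obtain a criterion for domination that does not require injectivity. Related criteria appear in \cite{Mo2,QTZ}.

\begin{proposition}\label{prop:criterion}
Let $A$ be a cocycle. Suppose that there are $C,\varepsilon>0$ such that, for all $x$ and $n$,
\begin{equation}\label{eq:criterion}
V_k(A^n(x))\ge C^{-1},\qquad V_{k-1}(A^n(x))V_{k+1}(A^n(x))\le Ce^{-\varepsilon n}.
\end{equation}
Then $A$ has a dominated splitting of index $k$.
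\end{proposition}

\begin{proof}
For $y\in\{x,fx\}$ we have $V_{k-1}(A^{n+1}(x))\le CV_{k-1}(A^n(y))$. By Lemma \ref{lem:gelfand}(iii),
\[
\frac{c_{k+1}(A^n(y))}{c_k(A^{n+1}(x))}\le C\,\frac{V_{k+1}(A^n(y))\,V_{k-1}(A^{n+1}(x))}{V_k(A^n(y))\,V_k(A^{n+1}(x))}\le Ce^{-\varepsilon n}.
\]
If $A$ is injective, Theorem \ref{thm:BM} applies.

In general, put $W=V_{k-1}V_{k+1}$. Since $c_q(\iota T\pi)\le c_q(T)$, there is $N$ with $\max_xW(\iota A^N(x)\pi)<1$. By continuity, the $\rho$-dilation $\hat A$ satisfies $\max_xW(\hat A^N(x))<1$ for small $\rho>0$. By submultiplicativity, $W(\hat A^n(x))$ decays exponentially, uniformly in $x$. Also $V_k(A^n(x))\le CV_k(\hat A^n(x))$, because $A^n(x)=\pi\hat A^n(x)\iota$. So the injective cocycle $\hat A$ satisfies \eqref{eq:criterion} with other constants, and it has a dominated splitting of index $k$. We conclude by Lemma \ref{lem:descent}.
\end{proof}

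\subsection{From periodic orbits to all orbits}
The following proposition is the main step. It carries a lower bound from periodic orbits to all orbit segments with no loss in the exponent.

\begin{proposition}\label{prop:key}
Let $f$ have the closing property with rate $\theta$ and let $B$ be an $\alpha$-H\"older cocycle. Suppose that $\chi_1(B)<\beta/2$, that $\chi_2(B)<0$, and that $\|B^n(p)\|\ge1$ whenever $f^np=p$. Then $\inf_{x,n}\|B^n(x)\|>0$.
\end{proposition}

\begin{proof}
Let $\hat B$ be the $\rho$-dilation with $\rho=e^{-\beta/2}$. By Lemma \ref{lem:growth}, $\chi_2(\hat B)<0$. We claim that $\|\hat B^n(x)\|\ge C^{-1}$ for all $x$ and $n$.

Choose $\eta>0$ with $\|B^n(y)\|\le Ce^{(\beta/2-\eta)n}$ for all $y$ and $n$. Given $x$ and $n\ge1$, take $p\in\Fix(f^{n+t})$ as in \eqref{eq:closing}. Since $t\le l$,
\begin{equation}\label{eq:perlower}
1\le\|B^{n+t}(p)\|\le C\|B^n(p)\|.
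\end{equation}
The operators $\Delta_i=B(f^ip)-B(f^ix)$ satisfy $\|\Delta_i\|\le Ce^{-\beta\min\{i,n-i\}}$. Let $m=\lfloor n/2\rfloor$. Put $L_0=R_0=\Id$ and, for $1\le i\le m$ and $1\le j\le n-m$,
\[
L_i=\Delta_{i-1}B^{i-1}(p),\qquad R_j=B^{j-1}(f^{n-j+1}p)\Delta_{n-j}.
\]
Then $\|L_i\|\le Ce^{-\beta i}e^{(\beta/2-\eta)i}=Ce^{-\eta i}\rho^i$, and likewise $\|R_j\|\le Ce^{-\eta j}\rho^j$. We have the telescoping identities
\[
B^m(p)=\sum_{i=0}^mB^{m-i}(f^ix)L_i,\qquad B^{n-m}(f^mp)=\sum_{j=0}^{n-m}R_jB^{n-m-j}(f^mx).
\]
Their product is
\[
B^n(p)=\sum_{i=0}^m\sum_{j=0}^{n-m}R_j\,B^{n-i-j}(f^ix)\,L_i.
\]
By \eqref{eq:entries},
\[
\|B^n(p)\|\le C\sum_{i,j}e^{-\eta(i+j)}\rho^{i+j}\|B^{n-i-j}(f^ix)\|\le C\|\hat B^n(x)\|.
\]
Together with \eqref{eq:perlower}, this proves the claim.

Thus $\hat B$ satisfies \eqref{eq:criterion} with $k=1$, and it has a dominated splitting of index one. Lemma \ref{lem:descent} gives $\|\hat B^n(x)\|\le C\|B^n(x)\|$, and the proposition follows from the claim.
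\end{proof}

\subsection{Proofs of Theorems \ref{thm:char} and \ref{thm:narrow}}
We first record the standard consequences of domination.

\begin{lemma}\label{lem:necessary}
Suppose that $A$ has a dominated splitting of index $k$. Then there are a continuous $\varphi\colon M\to\R$ and $\gamma>0$ such that $l_k(\mu)=\int\varphi\,d\mu$ on $\cM(f)$ and $\zeta_{k+1}(\mu)\le\zeta_k(\mu)-\gamma$ on $\Merg$.
\end{lemma}

\begin{proof}
Let $P(x)$ be the projection onto $\cE(x)$ along $\cF(x)$. Write $T=A^n(x)$ and $P=P(x)$. Every subspace of codimension less than $k$ meets $\cE(x)$ nontrivially, so domination gives $\|T(\Id-P)\|\le C\tau^nc_k(TP)$. By Lemma \ref{lem:gelfand}, $c_q(T)\asymp c_q(TP)$ for $q\le k$, and $c_{k+1}(T)\le C\tau^nc_k(T)$.

Let $e^{\varphi(x)}>0$ be the norm of $\Lambda^kA(x)$ on the invariant line $\Lambda^k\cE(x)$, which is the range of $\Lambda^kP(x)$. Then $\varphi$ is continuous, and
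\[
V_k(T)\asymp\|\Lambda^k(TP)\|\asymp\exp\sum_{i=0}^{n-1}\varphi(f^ix).
\]
The lemma follows, with $\gamma=-\log\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Since $\kappa(\mu)\le\zeta_{k+1}(\mu)$, Lemma \ref{lem:necessary} shows that (a) implies (b) with $\omega=0$.

Assume (b). Let $\mu$ be ergodic and take $p_j$ from Proposition \ref{prop:approx}. Upper semicontinuity gives $l_k(\mu)\ge\int\varphi\,d\mu$. So $\zeta_k(\mu)$ is finite, and hence larger than $\kappa(\mu)$. Therefore $l_k(p_j)\to l_k(\mu)$, and $l_k(\mu)\le\int\varphi\,d\mu+\omega$. The exponent $\zeta_{k+1}(\mu)$ either equals $\kappa(\mu)$ or is the limit of $\zeta_{k+1}(p_j)$. In both cases it is at most $\zeta_k(\mu)-\gamma$, which means that
\[
\tfrac12\big(l_{k-1}(\mu)+l_{k+1}(\mu)\big)\le l_k(\mu)-\gamma/2.
\]
Now \eqref{eq:ergodic} follows from \eqref{eq:omega}, and (c) holds.

Assume (c), and write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ f^i$. By \eqref{eq:ergodic} and Theorem \ref{thm:semi}, there is $\varepsilon>0$ such that
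\[
V_k(A^n)\,e^{-\varphi_n-\beta n/2}\le Ce^{-3\varepsilon n},\qquad V_{k-1}(A^n)V_{k+1}(A^n)\,e^{-2\varphi_n}\le Ce^{-3\varepsilon n}.
\]
Choose a Lipschitz function $\psi$ with $\varphi-\varepsilon\le\psi\le\varphi$, and replace $A$ by $e^{-\psi/k}A$. This preserves $\alpha$-H\"older continuity and does not affect domination. The new cocycle satisfies $l_k(p)\ge0$ for every periodic $p$, and
\[
V_k(A^n)\le Ce^{(\beta/2-2\varepsilon)n},\qquad V_{k-1}(A^n)V_{k+1}(A^n)\le Ce^{-\varepsilon n}.
\]
Let $B=\Lambda^kA$. By Lemma \ref{lem:wedge}, $\chi_1(B)<\beta/2$ and $\chi_2(B)<0$. For $p\in\Fix(f^n)$, the spectral radius of $B^n(p)$ is $e^{nl_k(p)}\ge1$. Proposition \ref{prop:key} shows that $V_k(A^n(x))\asymp\|B^n(x)\|$ is bounded away from zero. Proposition \ref{prop:criterion} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
Let $\mu$ be ergodic and $i\le k+1$. By Proposition \ref{prop:approx}, $\zeta_i(\mu)$ either equals $\kappa(\mu)$ or is a limit of numbers $\zeta_i(p)$. So \eqref{eq:narrow} gives
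\begin{equation}\label{eq:upper}
\zeta_i(\mu)\le\lambda_i+\delta\qquad(i\le k+1).
\end{equation}
Let $\varphi$ be the constant $\lambda_1+\dots+\lambda_k-k\delta$. Then $l_k(p)\ge\varphi$ for every periodic $p$, and
\[
l_k(\mu)\le\varphi+2k\delta,\qquad\frac{l_{k-1}(\mu)+l_{k+1}(\mu)}2\le\varphi+2k\delta-\frac{\lambda_k-\lambda_{k+1}}2.
\]
By \eqref{eq:delta}, condition (c) of Theorem \ref{thm:char} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $f$ be the shift with the metric \eqref{eq:metric}. Let $z$ be the point with $z_i=0$ for $i\le0$ and $z_i=1$ for $i>0$. For $\Gamma>0$, put
\[
D=\begin{pmatrix}1&0\\0&e^{-\Gamma}\end{pmatrix},\qquad J(s)=\begin{pmatrix}s&1-s\\1&0\end{pmatrix},\qquad U=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
As in Velozo's example \cite{Ve}, we destroy domination by exchanging the axes along one orbit. As in \cite{Bo}, we use nonnegative matrices to rule out cancellations. The matrices below have row sums at most one, so $\zeta_1\le0$.

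\begin{example}\label{ex:holder}
Let $\Gamma>\beta$ and let $N\ge1$ be an integer. Define
\[
r(x)=\sup\{r\in\Z_{\ge0}:\ x_i=z_i\text{ for }-r<i\le r\}.
\]
Put $B(x)=J(e^{-\beta r(x)})D$ if $r(x)\ge N$, and $B(x)=D$ otherwise. If $x_i=y_i$ for $|i|<m$, then either $r(x)=r(y)$ or both are at least $m-1$. Hence $B\colon M\to GL(2,\R)$ is $\alpha$-H\"older.

Let $p\in\Fix(f^n)$. Words $0^r1^r$ centered at different occurrences of $01$ cannot overlap, so $\sum_{i=0}^{n-1}r(f^ip)\le n/2$. The upper left entry of $B(x)$ is at least $e^{-\beta r(x)}$, so that of $B^n(p)$ is at least $e^{-\beta n/2}$. Also $1-e^{-\beta N}\le e^\Gamma|\det B|\le1$. Therefore
\[
-\beta/2\le\zeta_1(p)\le0,\qquad\zeta_2(p)\le\beta/2-\Gamma,
\]
and
\begin{equation}\label{eq:gaprange}
\Gamma-\beta\le\zeta_1(p)-\zeta_2(p)\le\Gamma-\log(1-e^{-\beta N}).
\end{equation}
\end{example}

\begin{example}\label{ex:rank}
Let $\Gamma>0$. Put $B(x)=D$ if $x_0=x_1$, $B(x)=J(0)$ if $x_0x_1=01$, and $B(x)=U$ if $x_0x_1=10$. This cocycle is locally constant. At the two fixed points, $(\zeta_1,\zeta_2)=(0,-\Gamma)$.

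Any other periodic orbit is a concatenation of blocks $0^m1^n$ with $m,n\ge1$. Such a block contributes the rank one matrix $UD^{n-1}J(0)D^{m-1}$. This matrix has the eigenvector $(1,1)$, with eigenvalue
\[
\tfrac12\big(e^{-\Gamma(m-1)}+e^{-\Gamma(n-1)}\big)\ge e^{-\Gamma(m+n)/2}.
\]
So on these orbits $\zeta_1\ge-\Gamma/2$ and $\zeta_2=-\infty$. Hence, for every periodic $p$,
\[
-\Gamma/2\le\zeta_1(p)\le0,\qquad\zeta_2(p)\le\zeta_1(p)-\Gamma\le-\Gamma.
\]
\end{example}

\begin{lemma}\label{lem:nondom}
Let $B$ be one of these two examples. Let $b_1,\dots,b_k$ be real numbers with $\max\{-\Gamma,b_k\}<\min\{0,b_1,\dots,b_{k-1}\}$. Then
\[
A=B\oplus\diag(e^{b_1},\dots,e^{b_k})
\]
has no dominated splitting of index $k$. Moreover, some $\alpha$-H\"older cocycle of injective compact operators on a Hilbert space has the same periodic exponents as $A$ and no dominated splitting of index $k$.
\end{lemma}

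\begin{proof}
At both fixed points, and at $f^nz$ for $n\ne0$, $A$ equals the same diagonal matrix $D'$. The sum $E_0$ of the eigenspaces of its $k$ largest eigenvalues contains $e_1$ and not $e_2$. It is an attracting fixed point of $D'$ on the Grassmannian.

Suppose that $\cE\oplus\cF$ is a dominated splitting of index $k$. Then $\cE=E_0$ at both fixed points, so $\cE(f^nz)\to E_0$ as $n\to\pm\infty$. Since $\cE(z)=(D')^n\cE(f^{-n}z)$, we get $\cE(z)=E_0$. As $A(z)e_1=e_2$, it follows that $e_2\in\cE(f^nz)$ for all $n\ge1$. In the limit $e_2\in E_0$, a contradiction.

On square summable sequences of vectors of $\R^{k+2}$, define
\[
\tilde A(x)(v_0,v_1,v_2,\dots)=(A(x)v_0,\ v_0,\ v_1/2,\ v_2/3,\dots).
\]
This is an $\alpha$-H\"older cocycle of injective compact operators. The subspace $Z=\{v_0=0\}$ is invariant, $\|\tilde A^n(x)|_Z\|\le1/n!$, and the quotient cocycle is $A$. So the nonzero periodic eigenvalues of $A$ and $\tilde A$ agree, with multiplicities.

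Suppose that $\tilde A$ has a dominated splitting $\tilde\cE\oplus\tilde\cF$ of index $k$, with projection $\tilde P$ onto $\tilde\cE$. By compactness of $M$, there is $a>0$ with $\|\tilde A^n(x)u\|\ge a^n\|u\|$ on $\tilde\cE(x)$. For $y\in Z$ this gives $a^n\|\tilde P(x)y\|\le C\|y\|/n!$, so $Z\subset\tilde\cF(x)$. The splitting then passes to the quotient, exactly as in the proof of Lemma \ref{lem:descent}. This contradicts the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In both parts we apply Lemma \ref{lem:nondom} to a cocycle $B$ whose first periodic exponent takes values in an interval $[-h,0]$.

(i) Let $h=\frac12\min\{\beta,\gamma\}$. If $\gamma\ge\beta$, use Example \ref{ex:holder} with $\Gamma=\beta+\gamma$. Otherwise use Example \ref{ex:rank} with $\Gamma=\gamma$. Take $b_i=0$ for $i<k$ and $b_k=-h-\gamma$. For the cocycle $A$, both $l_k(p)$ and $\zeta_k(p)$ equal the first exponent of $B$, and $\zeta_{k+1}(p)\le\zeta_k(p)-\gamma$. Thus \eqref{eq:periodic} holds with $\varphi=-h$ and $\omega=h$.

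(ii) Let $h=2k\delta$, $\lambda_i=-(2i-1)\delta$ for $i\le k$, and $\lambda_{k+1}=\lambda_k-g$. Take $b_i=-2i\delta$ for $i<k$, and
\[
b_k=\lambda_{k+1}+\delta=-h-g+2\delta<-h.
\]
If $\delta=\beta/(4k)$, then $h=\beta/2$, and we use Example \ref{ex:holder} with $\Gamma=\beta+g$. If $\delta=g/(2k+2)$, then $b_k=-2h$, and we use Example \ref{ex:rank} with $\Gamma=2h$.

In both cases the second periodic exponent of $B$ is at most $b_k$, so $A$ satisfies $\zeta_{k+1}(p)=\lambda_{k+1}+\delta$. The first $k$ exponents of $A$ are obtained by inserting a number from $[-2k\delta,0]$ into the list $b_1>\dots>b_{k-1}$. Hence the $i$-th one lies in $[-2i\delta,-2(i-1)\delta]=[\lambda_i-\delta,\lambda_i+\delta]$.
\end{proof}

\begin{remark}
Example \ref{ex:rank} and Lemma \ref{lem:nondom} also show that the theorem of Kassel and Potrie \cite{KP} on locally constant cocycles extends neither to singular matrices nor to injective compact operators.
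\end{remark}

\section{Applications}\label{sec:appl}

In this section $f$ has the closing property with rate $\theta$, and $A\colon M\to\cB(X)$ is $\alpha$-H\"older. We first show that the factor $k$ in \eqref{eq:delta} disappears when the numbers $\lambda_i$ are well separated.

\begin{corollary}
Assume \eqref{eq:narrow} for some $\lambda_1>\dots>\lambda_{k+1}$ and
\[
0\le\delta<\tfrac14\min\{\alpha\theta,\ \lambda_1-\lambda_2,\ \dots,\ \lambda_k-\lambda_{k+1}\}.
\]
Then $A$ has dominated splittings of all indices $1,\dots,k$.
\end{corollary}

\begin{proof}
We argue by induction on the index $q$. There is a continuous $\psi$ with $l_{q-1}(\mu)=\int\psi\,d\mu$. For $q=1$ it is $\psi=0$, and for $q>1$ it comes from the induction hypothesis and Lemma \ref{lem:necessary}. Put $\varphi=\psi+\lambda_q-\delta$. Then $l_q(p)\ge\int\varphi\,d\mu_p$. Inequality \eqref{eq:upper}, whose proof used only \eqref{eq:narrow}, gives for every ergodic $\mu$
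\[
l_q(\mu)\le\int\varphi\,d\mu+2\delta,\qquad\frac{l_{q-1}(\mu)+l_{q+1}(\mu)}2\le\int\varphi\,d\mu+2\delta-\frac{\lambda_q-\lambda_{q+1}}2.
\]
So Theorem \ref{thm:char}(c) holds at the index $q$.
\end{proof}

For constant periodic data, the hypothesis $\sup_\mu\kappa(\mu)<\lambda_{k+1}$ of \cite{Ba1} can be weakened to a necessary one.

\begin{corollary}
Suppose that $\zeta_i(p)=\lambda_i\in\R$ for all $i\le k$ and $p\in\Per(f)$, and that $\sup_p\zeta_{k+1}(p)<\lambda_k$. Then $A$ has a dominated splitting of index $k$ if and only if $\kappa(\mu)<\lambda_k$ for every $\mu\in\Merg$.
\end{corollary}

\begin{proof}
If $\kappa(\mu)<\lambda_k$, Proposition \ref{prop:approx} gives $\zeta_i(\mu)\le\lambda_i$ for $i\le k$ and $\zeta_{k+1}(\mu)<\lambda_k$. If this is so for every ergodic $\mu$, then Theorem \ref{thm:char}(c) holds with $\varphi=\lambda_1+\dots+\lambda_k$. Conversely, domination gives $\kappa(\mu)<\zeta_k(\mu)$, and then $\zeta_k(\mu)=\lambda_k$ by Proposition \ref{prop:approx}.
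\end{proof}

The next characterization involves no constants. By \cite{Bo}, it fails for cocycles that are merely continuous.

\begin{corollary}
The cocycle $A$ has a dominated splitting of index $k$ if and only if $l_k$ is finite and weak$^*$ continuous on $\cM(f)$ and $\zeta_k(\mu)>\zeta_{k+1}(\mu)$ for every $\mu\in\Merg$.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{lem:necessary}. Conversely, $l_{k-1}+l_{k+1}-2l_k$ is affine and upper semicontinuous, so it attains its maximum at an ergodic measure. Hence it is at most $-\gamma$ for some $\gamma>0$. By the Hahn--Banach theorem, the continuous affine function $l_k$ is a uniform limit of functions $\mu\mapsto\int\varphi\,d\mu$ with $\varphi$ continuous; see \cite[Section 4]{Ph}. Adding a constant, we may arrange that
\[
0\le l_k(\mu)-\int\varphi\,d\mu<\tfrac12\min\{\alpha\theta,\gamma\}\qquad(\mu\in\cM(f)).
\]
Then Theorem \ref{thm:char}(c) holds.
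\end{proof}

We end with dimension two.

\begin{corollary}\label{cor:two}
Let $A$ take values in $GL(2,\R)$, and suppose that
\[
0<a\le\zeta_1(p)-\zeta_2(p)\le b\qquad(p\in\Per(f)).
\]
If $b-a<\alpha\theta$, then $A$ has a dominated splitting of index one. The constant $\alpha\theta$ cannot be increased.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:approx}, $a\le\zeta_1(\mu)-\zeta_2(\mu)\le b$ for every ergodic $\mu$. Put $\varphi=\frac12(\log|\det A|+a)$. Then
\[
0\le l_1(\mu)-\int\varphi\,d\mu\le\frac{b-a}2,\qquad\frac{l_2(\mu)}2=\int\varphi\,d\mu-\frac a2,
\]
so Theorem \ref{thm:char}(c) holds. For the last claim, let $N\to\infty$ in \eqref{eq:gaprange}. The cocycle of Example \ref{ex:holder} is not dominated, by the argument in the first part of the proof of Lemma \ref{lem:nondom}.
\end{proof}

\begin{remark}
The fiber-bunching inequality $\|A\|\|A^{-1}\|<e^{\alpha\theta}$ allows one to take $b<\alpha\theta$. Thus Corollary \ref{cor:two} contains Velozo's theorem \cite{Ve}, and shows that only the variation of the gap needs to be bounded, not its size. On the other hand, take $\Gamma$ close to $\alpha\theta$ and $N$ large in Example \ref{ex:holder}. This gives $GL(2,\R)$-cocycles with a uniform gap and no dominated splitting for which $\max_x\|B(x)\|\|B(x)^{-1}\|$ is arbitrarily close to $e^{\alpha\theta}$.
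\end{remark}

\end{document}
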